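\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,times}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Tau}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\neff}{n^{\mathrm{eff}}}

\title{On the exact price of adaptivity for sample means\\ in multi-armed bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a bandit experiment, sampling, stopping, choosing and rewinding can each distort a sample mean. Shin, Ramdas and Rinaldo bounded the resulting risk after discounting the sample size $N$ by $\log N$ for arms with finite moments, and by $\log\log N$ for arms with exponential tails. How much of this price is real, and could another estimator avoid it? We show that the price is the entropy $H$ of the chosen arm together with the order of magnitude of $N$. Under exponential tails, the undiscounted normalized risk is at most $H+2\log(1+H)+6$, and the leading term is attained for every joint law of the arm and the sample size. Under finite moments the same bound holds up to a remainder that vanishes as the minimum sample size grows, and $L^2\log L$ is the exact integrability threshold. Both earlier bounds improve to the $\log\log N$ scale with the optimal leading constant. Finally, in every one-parameter natural exponential family, we construct a single, fully known experiment in which no estimator improves on that constant.
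\end{abstract}

\section{Introduction}

Data from a multi-armed bandit (MAB) experiment are often reused to estimate the mean of an arm. By then, the same data may have determined which arms were pulled (\emph{sampling}), when the experiment ended (\emph{stopping}), which arm is reported (\emph{choosing}) and at which past time its mean is read off (\emph{rewinding}). Shin, Ramdas and Rinaldo \cite{SRR} gave risk bounds that allow all four effects at once. Write $\kappa$ for the reported arm, $N\ge b\ge3$ for its sample size, $\Delta$ for the error of its sample mean, $D$ for the corresponding Bregman loss and $\D$ for the data. Their main results (Theorems 4.3 and 5.7) are
\begin{align}
\E\Big[\frac{N\Delta^2}{\log N}\Big]&\lesssim 1+I_q^{1/q}(\kappa;\D)&&\text{under $2(p+\epsilon)$ moments},\label{eq:old1}\\
\E\Big[\frac{ND}{\log\log N}\Big]&\le 4e\Big(1+\frac1{\log\log b}\Big)\big[I(\kappa;\D)+1.25\big]&&\text{under exponential tails},\label{eq:old2}
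\end{align}
where $1/p+1/q=1$, $I$ is mutual information and $I_q$ is its $L^q$ analogue. They asked whether the logarithm in \eqref{eq:old1} can be reduced without self-normalization, whether $\E D$ is controlled by a discounted effective sample size, and what the minimax risk is under full adaptivity. We address all three questions. We first review earlier work, one theme at a time.

For choosing alone, Russo and Zou \cite{RZ} bounded the bias and risk by mutual information, and Jiao, Han and Weissman \cite{JHW} treated heavier tails. We use their change-of-measure method.

For a single random walk with centered increments $X$, Siegmund \cite{Sieg} showed that $\sup_n S_n^2/(n\log\log n)$ is integrable exactly when $X^2\log|X|/\log\log|X|$ is (with logarithms truncated below at $1$). For fixed arms, mere finiteness of the $\log\log$-discounted risk is therefore classical. Nonasymptotic iterated-logarithm inequalities are available under exponential tails \cite{Gar,How,KK}, under finite variance \cite{RW} and in PAC-Bayes form \cite{CWR}. The costs of selection and of time-uniformity are known to add in such bounds; see also \cite{SH} for Gaussian confidence widths. These results charge for every time that might have been used, whereas ours charge only for the actual spread of $N$. At a fixed sample size, Rio \cite{Rio} gave Fuk--Nagaev inequalities with the sharp Gaussian constant. For stable index algorithms at a fixed horizon, Wang, Chen and Lu \cite{WCL} computed the leading term of the bias.

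Lower bounds of order $n^{-1}\log\log n$ go back to Farrell's work on testing \cite{Far}. Duchi and Haque \cite{DH} proved such bounds, up to constants, for time-uniform confidence statements. The closest result for risk is due to Kirichenko and Gr\"unwald \cite{KG}, who treated one Gaussian arm and conjectured an extension to exponential families. Their constant is not identified, and their stopping time may depend on the estimator and on the unknown mean. This leaves open whether an analyst who knows the stopping rule can remove the penalty.

Our contributions are as follows.
\begin{enumerate}
\item Under $2p$ moments, we bound the undiscounted risk in terms of the information carried by the arm and the order of magnitude of $N$ (Theorem~\ref{thm:mom}). This replaces $\log N$ by $\log\log N$ in \eqref{eq:old1} and removes the extra moments (Corollary~\ref{cor:mom}). We also find the exact moment threshold and the worst-case order of the risk (Propositions~\ref{prop:LlogL} and~\ref{prop:class}).
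\item Under exponential tails, we prove a bound that implies a strict improvement of \eqref{eq:old2} (Theorem~\ref{thm:exp}). Its leading term is optimal for every law of $(\kappa,N)$ (Theorem~\ref{thm:law}).
\item We determine the minimax risk under full adaptivity, including its leading constant, over all estimators that know the rules of the experiment (Theorem~\ref{thm:minimax}).
\item We give the sharp dependence of the unnormalized risk, and of the sub-Gaussian bias, on the effective sample size (Propositions~\ref{prop:unnorm} and~\ref{prop:bias}).
\end{enumerate}

Section~\ref{sec:frame} sets up the problem. Sections~\ref{sec:mom} and~\ref{sec:exp} treat finite moments and exponential tails. Section~\ref{sec:sum} outlines the arguments and Section~\ref{sec:disc} lists open questions. All proofs are in the Appendix.

\section{The MAB framework}\label{sec:frame}

\subsection{Data collection and the target of estimation}

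There are $K$ arms, with laws $P_k$ and means $\mu_k$. Let $\Y=(Y_{k,i})_{k\le K,\,i\ge1}$ be a table of independent variables with $Y_{k,i}\sim P_k$; the $i$th pull of arm $k$ reveals $Y_{k,i}$. Put $X_{k,i}=Y_{k,i}-\mu_k$ and $S_{k,n}=\sum_{i\le n}X_{k,i}$.

A \emph{design} consists of a sampling rule, an almost surely finite stopping time $\Tau$, a chosen arm $\kappa$ and a rewound time $\tau\le\Tau$. The first two depend on past observations, and the last two on the whole dataset $\D$ collected by time $\Tau$. All four may use randomness independent of $\Y$. Let $N$ be the number of pulls of arm $\kappa$ up to time $\tau$, so that the error of the reported sample mean is
\[
\Delta:=\widehat\mu_\kappa(\tau)-\mu_\kappa=S_{\kappa,N}/N .
\]
Our only standing assumption is that $N\ge b$ for an integer $b\ge1$. Logarithms are natural, and $C$ denotes a constant that may change from line to line and is universal unless stated otherwise.

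\subsection{The information used by a design}

Divide the sample sizes into epochs $[b_j,b_{j+1})$ with $b_j=be^j$, $j\ge0$, and define the \emph{cell}
\[
\xi:=(\kappa,J),\qquad J:=\lfloor\log(N/b)\rfloor .
\]
For $c=(k,j)$ with $\pi_c:=\P(\xi=c)>0$, set
\[
f_c:=\frac{\P(\xi=c\mid\Y)}{\pi_c},\qquad d_c:=\E[f_c\log f_c]\le\log\frac1{\pi_c},\qquad
\I:=\sum_c\pi_cd_c=I(\xi;\Y).
\]
Thus $f_c$ is the density of the law of $\Y$ given $\xi=c$ with respect to its unconditional law. Define $\pi_k,f_k,d_k$ in the same way from the event $\{\kappa=k\}$, and let $I_q(\kappa;\Y)=\sum_k\pi_k\E|f_k-1|^q$. The quantity $I_q(\kappa;\D)$ is defined by conditioning on $\D$ instead. By data processing, $I(\kappa;\Y)\le I(\kappa;\D)$ and $I_q(\kappa;\Y)\le I_q(\kappa;\D)$. Writing $H$ for Shannon entropy, we have
\[
\I\le H(\xi)\qquad\text{and}\qquad \I\le I(\kappa;\D)+H(J).
\]
The entropy $H(J)$ measures the spread of $\log N$ and not its size. Indeed, for any $n_0>0$,
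\begin{equation}\label{eq:spread}
H(J)\le 3+\log s,\qquad s:=1+\E|\log(N/n_0)|,
\end{equation}
as one sees by comparing with the law proportional to $\exp(-|j-\lfloor\log(n_0/b)\rfloor|/s)$. If $b\le N\le\bar n$, then counting cells gives
\begin{equation}\label{eq:L}
\I\le L:=\log K+\log\log(e\bar n/b).
\end{equation}

Two increasing concave functions appear in our bounds. The first is
\[
g(x):=x+2\log(1+x)+6 .
\]
The second is used only when $b\ge3$. With $\beta:=\log\log b$ and $\epsilon_b:=C_0\log(2+\beta)/\beta$, for a sufficiently large universal constant $C_0$, it is
\[
\Gamma_b(x):=\min\Big\{4+\frac{2x+10}{\beta},\ (1+\epsilon_b)\Big(1+\frac x\beta\Big)\Big\}.
\]
Note that $g(x)\sim x$ as $x\to\infty$, and that $\epsilon_b\to0$ as $b\to\infty$.

\section{Risk bounds for arms with finite moments}\label{sec:mom}

Fix $p,q>1$ with $1/p+1/q=1$. Let $\sigma_k$ be the standard deviation of arm $k$, let $\sigma=\max_k\sigma_k$, and put $\sigma_k^{(2p)}=\|X_{k,1}\|_{2p}$. Heavy tails enter through
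\[
R:=\sum_{k}\pi_k\big(\sigma_k^{(2p)}\big)^2\|f_k\|_q .
\]
By H\"older's inequality,
\begin{equation}\label{eq:R}
R\le\big\|\sigma_\kappa^{(2p)}\big\|_{2p}^2\big(1+I_q^{1/q}(\kappa;\D)\big)
\qquad\text{and}\qquad R\le K^{1/p}\max_k\big(\sigma_k^{(2p)}\big)^2 .
\end{equation}

\subsection{Normalized risk in the fully adaptive setting}

The main result of this section needs no discounting of the sample size.

\begin{theorem}\label{thm:mom}
Suppose that every arm has a finite moment of order $2p$. For every design and every cell $c=(k,j)$ with $\pi_c>0$,
\begin{equation}\label{eq:momcell}
\sqrt{\E[N\Delta^2\mid\xi=c]}\le\sigma_k\sqrt{2g(d_c)}+14p\,\sigma_k^{(2p)}\sqrt{\|f_c\|_q\,b_j^{-1/q}} .
\end{equation}
Consequently, with $C_p=14p\,q^{1/(2p)}$,
\begin{equation}\label{eq:mom}
\sqrt{\E[N\Delta^2]}\le\sigma\sqrt{2g(\I)}+C_p\sqrt{R\,b^{-1/q}} .
\end{equation}
\end{theorem}

Sampling, stopping and rewinding affect the first term through $H(J)$ at most, and they do so at the Gaussian rate. For instance, by \eqref{eq:spread}, the risk stays bounded along any sequence of experiments on fixed arms in which $\E|\log(N/n_0)|$ stays bounded for some deterministic sizes $n_0$. In the worst case we obtain the following answer to the first question of \cite{SRR}.

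\begin{corollary}\label{cor:mom}
If moreover $b\ge3$, then for a constant $C_p'$ depending only on $p$,
\begin{equation}\label{eq:cor1}
\E\Big[\frac{N\Delta^2}{\log\log N}\Big]\le C_p'\big\|\sigma_\kappa^{(2p)}\big\|_{2p}^2\big(1+I_q^{1/q}(\kappa;\D)\big).
\end{equation}
We also have
\begin{equation}\label{eq:cor2}
\Big(\E\Big[\frac{N\Delta^2}{\log\log N}\Big]\Big)^{1/2}\le\sigma\sqrt{2\Gamma_b(I(\kappa;\D))}+C_p\sqrt{R\,b^{-1/q}/\beta}.
\end{equation}
\end{corollary}

In \eqref{eq:cor2}, the $L^q$ information, which can be polynomial in $K$, is damped by a power of $b$. By Corollary~\ref{cor:minimax} below, neither the discount $\log\log N$ nor the constant $2$ can be improved. The proofs are in Appendix~\ref{app:mom}.

\subsection{Sharpness of the moment conditions}

As printed, \cite[Theorem 4.3]{SRR} involves the arms only through their variances. The next example shows that its constants must be allowed to depend on higher moments, as ours do.

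\begin{example}
Let $K=1$, and let the arm equal $\pm\eta^{-1/2}$ with probability $\eta/2$ each and $0$ otherwise. It is bounded and has variance $1$. Let $N$ be the larger of $3$ and the time of the first nonzero observation. Then $I_q=0$, while
\[
\E\Big[\frac{N\Delta^2}{\log N}\Big]\ge\sum_{n\ge3}\frac{(1-\eta)^{n-1}}{n\log n}\longrightarrow\infty\qquad\text{as }\eta\to0 .
\]
\end{example}

We can say exactly which arms obey an entropy bound.

\begin{proposition}\label{prop:LlogL}
Suppose that all arms have finite variance. If $\E[X_{k,1}^2\log(1+|X_{k,1}|)]<\infty$ for all $k$, then every design satisfies
\[
\sqrt{\E[N\Delta^2]}\le\sigma\sqrt{2g(\I)}+A_b,
\]
where $A_b<\infty$ depends only on $b$ and the arms, and $A_b\to0$ as $b\to\infty$. If the condition fails for some arm, then for every $b$ there are bounded stopping times $N\ge b$ for that arm along which $H(J)$ is bounded and $\E[N\Delta^2]\to\infty$.
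\end{proposition}

Both terms of \eqref{eq:mom} are needed, and together they give the worst-case risk over a moment class.

\begin{proposition}\label{prop:class}
The supremum of $\E[N\Delta^2]$ over all arms with $\sigma_k^{(2p)}\le1$ and all designs with $b\le N\le\bar n$ equals
\[
1+\log K+\log\log(e\bar n/b)+K^{1/p}b^{-1/q}
\]
up to factors depending only on $p$.
\end{proposition}

\section{Risk bounds and minimaxity under exponential tails}\label{sec:exp}

\subsection{Normalized Bregman risk in the fully adaptive setting}

Let $\psi\ge0$ be a convex function on an open interval $\Lambda\ni0$, with $\psi(0)=0$. A centered variable $X$ is \emph{sub-$\psi$} if $\log\E e^{\lambda X}\le\psi(\lambda)$ on $\Lambda$. Write $\psi^*(z)=\sup_{\lambda\in\Lambda}\{\lambda z-\psi(\lambda)\}$. In this section $X_{k,1}$ is sub-$\psi_k$, and the loss is
\[
D:=\psi_\kappa^*(\Delta).
\]
This is the Bregman loss of \cite[Fact 5.1]{SRR}. It equals $\Delta^2/(2\sigma^2)$ for $\sigma$-sub-Gaussian arms, and it is the Kullback--Leibler (KL) loss in an exponential family.

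\begin{theorem}\label{thm:exp}
For every design, $\E[ND\mid\xi=c]\le g(d_c)$ whenever $\pi_c>0$, and hence
\begin{equation}\label{eq:exp}
\E[ND]\le \I+2\log(1+\I)+6 .
\end{equation}
If $b\ge3$, then also
\begin{equation}\label{eq:expll}
\E\Big[\frac{ND}{\log\log N}\Big]\le\Gamma_b\big(I(\kappa;\D)\big).
\end{equation}
\end{theorem}

The bound \eqref{eq:expll} is strictly smaller than \eqref{eq:old2} for all $b$ and $I$. As $b\to\infty$, the constant term falls from $5e$ to $1$, and the coefficient of $I$ falls from $4e$ to $1/\log\log b$. The undiscounted bound \eqref{eq:exp} is sharp in a stronger sense: it is attained law by law, and without rewinding.

\begin{theorem}\label{thm:law}
Let all arms be $\mathcal N(0,1)$. Let $\Pi$ be any law on $\{1,\dots,K\}\times\{b,b+1,\dots\}$ whose induced law on cells has entropy $H<\infty$. Then some design with $\tau=\Tau$ and $(\kappa,N)\sim\Pi$ satisfies
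\[
\E[ND]\ge H-C\log(2+H).
\]
\end{theorem}

Theorems~\ref{thm:exp} and~\ref{thm:law} are proved in Appendices~\ref{app:exp} and~\ref{app:law}.

\subsection{Minimax optimality when the design is known}

Consider a nondegenerate natural exponential family with densities $\exp\{\theta y-B(\theta)\}$, where $\theta$ ranges over an open interval $\Theta$. The KL loss of an estimate $z$ of the mean $B'(\theta)$ is
\[
\ell(z,\theta):=\sup_{\theta'\in\Theta}\{(\theta'-\theta)z-B(\theta')+B(\theta)\}.
\]
For the sample mean this is $D$, with $\psi_k$ the centered cumulant generating function. By \eqref{eq:L} and \eqref{eq:exp}, the sample mean has normalized risk at most $g(L)$ in every design with $b\le N\le\bar n$. The next theorem shows that no correction improves on this to first order.

\begin{theorem}\label{thm:minimax}
There is a constant $C$, depending only on the family, with the following property. For all integers $K\geq 1$ and $\bar n\ge b\geq 1$ with $\bar n\ge L^6$, there is a nonrandomized design with $\tau=\Tau$ and $b\le N\le\bar n$ such that
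\[
\inf_{\widetilde\mu}\ \sup_{\theta\in\Theta^K}\E_\theta\big[N\,\ell(\widetilde\mu,\theta_\kappa)\big]\ge L-C\log(2+L),
\]
where the infimum is over all, possibly randomized, estimators. The same lower bound holds for the loss $(z-B'(\theta))^2/(2B''(\theta))$. For the Gaussian location family with $\Theta=\mathbb R$, the condition $\bar n\ge L^6$ is not needed.
\end{theorem}

The order of the quantifiers matters. The design is fixed first and does not involve the unknown $\theta$, and the estimator may be tailored to it. Taking $K=1$, $\bar n=b^2$ and $b\to\infty$ gives the lower bound conjectured in \cite{KG} for one-parameter natural exponential families. It also identifies the best constant in \eqref{eq:old2}.

\begin{corollary}\label{cor:minimax}
As $b\to\infty$,
\[
\sup_{\text{designs}:\,N\ge b}\ \inf_{\widetilde\mu}\ \sup_{\theta\in\Theta^K}\E_\theta\Big[\frac{N\,\ell(\widetilde\mu,\theta_\kappa)}{\log\log N}\Big]=(1+o(1))\Big(1+\frac{\log K}{\log\log b}\Big),
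\]
and the sample mean attains this value. The statement is uniform over $\log K\le b^{1/4}$, and over all $K$ for the Gaussian location family.
\end{corollary}

The proofs are in Appendix~\ref{app:minimax}.

\subsection{Unnormalized risk, bias and the effective sample size}

Following \cite{SRR}, let $\neff:=1/\E[1/N]$. For a fixed arm at a stopping time, their Theorem 5.3 gives $\E D\le2e(1+\log(\neff/b))/\neff$. We extend this to the fully adaptive setting, with the optimal leading constant.

\begin{proposition}\label{prop:unnorm}
Let $x=\log(K\neff/b)$. Every design satisfies
\[
\E D\le\frac{x+\log(1+x)+5}{\neff}.
\]
Conversely, take unit-variance Gaussian arms and any $K$, $b$ and $\nu\ge2b$. There are a design and a finite set of mean vectors, all with $\neff=\nu$, over which every estimator has maximum risk $\E(\widetilde\mu-\mu_\kappa)^2/2$ at least $(x-C\log(2+x))/\neff$.
\end{proposition}

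For $b\ge3$ and large $\nu$, the design in the converse also satisfies $\E[\log\log N/N]\le2\beta/\nu$. Letting $\nu\to\infty$ shows that $\E D$ is not bounded by any multiple of $\E[\log\log N/N]$, even when $K=1$. So the discounted effective sample size cannot simply take the place of $b/\log\log b$, a possibility raised at the end of \cite[Section 5.3]{SRR}. For the bias, in contrast, the logarithm in their sub-Gaussian bound can be removed.

\begin{proposition}\label{prop:bias}
If all arms are $\sigma$-sub-Gaussian, then every design satisfies
\[
|\E\Delta|\le\sigma\Big(\frac{2}{\neff}\sum_{k=1}^K\frac1k\Big)^{1/2}.
\]
For each $K$, the constant $2$ is the smallest that is valid for all designs.
\end{proposition}

Both propositions are proved in Appendix~\ref{app:eff}.

\section{Summary of the results and proof techniques}\label{sec:sum}

Table~\ref{tab} pairs each upper bound with its converse.

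\begin{table}[ht]
\centering
\caption{Bounds in the fully adaptive setting.}\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
\toprule
Arms & Upper bound & Converse\\
\midrule
$2p$ moments & $\|\sqrt N\Delta\|_2\le\sigma\sqrt{2g(\I)}+C_p\sqrt{Rb^{-1/q}}$ & Prop.~\ref{prop:class}\\
$L^2\log L$ & $\|\sqrt N\Delta\|_2\le\sigma\sqrt{2g(\I)}+A_b$ & Prop.~\ref{prop:LlogL}\\
Sub-$\psi$ & $\E[ND]\le g(\I)$ & Thms.~\ref{thm:law} and~\ref{thm:minimax}\\
Sub-$\psi$ & $\E D\le g(\log(K\neff/b))/\neff$ & Prop.~\ref{prop:unnorm}\\
Sub-Gaussian & $(\E\Delta)^2\le2\sigma^2\sum_{k\le K}k^{-1}/\neff$ & Prop.~\ref{prop:bias}\\
\bottomrule
\end{tabular}
\end{table}

The upper bounds treat the choice of an epoch as one more act of selection. Within an epoch, the peeling argument of \cite{Gar,GC} loses nothing in the exponent. We then change measure cell by cell, as \cite{JHW,RZ} do arm by arm, so that no union bound over epochs has to be fixed in advance. For heavy tails we truncate in the manner of Fuk and Nagaev (see \cite{Rio}). The truncated part is charged to the KL information and the remainder to the $L^q$ information. The remainder decays geometrically over epochs, which is why $\log N$ disappears.

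The minimax bound places each mean in a Cantor-type set, as in \cite{DH}, and flips one digit at a time, as in Assouad's lemma. The new ingredient is the stopping rule. Round $j$ normally reveals the $j$th digit of each mean, and the experiment stops when a block average falls in the middle of a gap of the Cantor set. This rare event can be recognized without knowing the mean. When it occurs, both ends of the gap are equally plausible, and each is about $\sqrt{2L}$ standard errors away.

\section{Discussion and open questions}\label{sec:disc}

Three questions remain. First, our upper and lower bounds differ in the logarithmic second-order term. Second, Theorem~\ref{thm:law} covers every law of $(\kappa,N)$ but only the sample mean, whereas Theorem~\ref{thm:minimax} covers every estimator but uses a specially built design. The minimax risk for a given algorithm, such as Thompson sampling, may be smaller. Third, the polynomial term in Proposition~\ref{prop:class} is shown to be necessary only for the sample mean, and robust estimators may avoid it.

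\appendix

\section{Proof of Theorem~\ref{thm:exp} and supporting lemmas}\label{app:exp}

We use two standard facts. Ville's inequality states that a nonnegative supermartingale started at $1$ ever reaches $y$ with probability at most $1/y$. The Donsker--Varadhan inequality states that $\E[fU]\le\E[f\log f]+\log\E e^U$ for $U\ge0$ and any density $f$.

\begin{lemma}\label{lem:epoch}
Let $S_n$ be a random walk with centered sub-$\psi$ increments, let $a\ge1$, and put $G=\max_{a\le n<ea}n\psi^*(S_n/n)$. For $x>0$, $0<\epsilon<1$ and any density $f$ with $d=\E[f\log f]<\infty$,
\[
\P(G>x)\le2e(1+x)e^{-x},\qquad \E e^{(1-\epsilon)G}\le2e/\epsilon^2,\qquad \E[fG]\le g(d).
\]
\end{lemma}

\begin{proof}
We first show that, for $t,u>0$,
\begin{equation}\label{eq:line}
\P\big(\exists n\ge u:\psi^*(S_n/n)>t\big)\le2e^{-ut}.
\end{equation}
On $[0,\infty)$ the function $\psi^*$ is nondecreasing and lower semicontinuous. So $\{z\ge0:\psi^*(z)>t\}$ is empty or of the form $(z_0,\infty)$. For $z>z_0$, choose $\lambda\ge0$ with $\lambda z-\psi(\lambda)>t$. If $n\ge u$ and $S_n\ge nz$, then $\lambda S_n-n\psi(\lambda)\ge ut$. By Ville's inequality, this happens for some $n$ with probability at most $e^{-ut}$. Letting $z\downarrow z_0$ and treating negative $S_n$ in the same way proves \eqref{eq:line}.

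Let $m=\lceil x\rceil$ and $a_i=ae^{i/m}$. If $a_i\le n<a_{i+1}$ and $n\psi^*(S_n/n)>x$, then $\psi^*(S_n/n)>x/a_{i+1}$. Hence $\P(G>x)\le2m\exp(-xe^{-1/m})\le2(1+x)e^{1-x}$. Integrating this bound gives
\[
\E e^{(1-\epsilon)G}\le1+2e(1-\epsilon)(\epsilon^{-1}+\epsilon^{-2})\le2e/\epsilon^2 .
\]
By Donsker--Varadhan, $y=\E[fG]$ satisfies $(1-\epsilon)y\le d+\log(2e/\epsilon^2)$, so it is finite. We may assume $y>2$, and then $\epsilon=2/y$ gives $y-2\log y\le d+3-\log2$. Since $g(d)\le6(1+d)$,
\[
g(d)-2\log g(d)\ge d+6-2\log6>d+3-\log2 .
\]
The map $y\mapsto y-2\log y$ increases on $[2,\infty)$, so $y\le g(d)$.
\end{proof}

\begin{lemma}\label{lem:split}
If $b\ge3$ and $\pi_k>0$, then $\E[g(d_\xi)/\log\log N\mid\kappa=k]\le\Gamma_b(d_k)$.
\end{lemma}

\begin{proof}
Let $(\rho_j)_{j\ge0}$ be positive with sum $1$, and let $\pi_{j|k}=\P(J=j\mid\kappa=k)$. For $c=(k,j)$ we have $f_c\le f_k/\pi_{j|k}$, so
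\[
\big(d_c-\log(1/\rho_j)\big)_+\le\E[f_c\log_+f_k]+\log_+(\rho_j/\pi_{j|k}).
\]
Multiply by $\pi_{j|k}$ and sum over $j$. Using $\sum_j\pi_{j|k}f_c=f_k$, $x\log x\ge-1/e$ and $\log_+x\le x/e$, we get
\begin{equation}\label{eq:split}
\E\big[\big(d_\xi-\log(1/\rho_J)\big)_+\mid\kappa=k\big]\le d_k+1 .
\end{equation}
By concavity of the logarithm, for $0<\epsilon\le1$,
\begin{equation}\label{eq:tangent}
g(d)\le(1+\epsilon)d+2\log(2/\epsilon)+5 .
\end{equation}
Put $u=\log\log N\ge\beta$, and note that $J+1\le\log N$.

First take $\rho_j=1/((j+1)(j+2))$ and $\epsilon=1$. Then $\log(1/\rho_J)\le2u+\log2$. So \eqref{eq:split} and \eqref{eq:tangent} bound the expectation in the lemma by $4+(2d_k+7+4\log2)/\beta\le4+(2d_k+10)/\beta$.

Next take $\rho_j=1/\log(j+e)-1/\log(j+1+e)$ and $\epsilon=1/(1+\beta)$. Then $1/\rho_j\le(j+1+e)\log^2(j+1+e)$, so $\log(1/\rho_J)\le u+C\log(2+u)$. Since $\log(2+u)/u$ is decreasing, the expectation is at most $(1+\epsilon)(1+d_k/\beta)+C\log(2+\beta)/\beta$. This is at most $(1+\epsilon_b)(1+d_k/\beta)$ when $C_0$ is large enough.
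\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
For $c=(k,j)$, let $G_c$ be the variable of Lemma~\ref{lem:epoch} for arm $k$ and $a=b_j$. It is a function of $\Y$, and $ND\le G_c$ on $\{\xi=c\}$. Thus $\E[ND\mid\xi=c]\le\E[f_cG_c]\le g(d_c)$, and Jensen's inequality gives \eqref{eq:exp}.

The weight $1/\log\log N$ is not constant on cells, so we bound it by $1/\log\log b_J$, which is. The proof of Lemma~\ref{lem:split} used only that $\log\log N\ge\beta$ and $J+1\le\log N$, and both hold with $b_J$ in place of $N$. It therefore also gives
\begin{equation}\label{eq:splitb}
\E\big[g(d_\xi)/\log\log b_J\mid\kappa=k\big]\le\Gamma_b(d_k).
\end{equation}
Hence $\E[ND/\log\log N]\le\E[g(d_\xi)/\log\log b_J]\le\sum_k\pi_k\Gamma_b(d_k)\le\Gamma_b(I(\kappa;\D))$, by concavity and data processing.
\end{proof}

\section{Proof of Theorem~\ref{thm:mom} and related statements}\label{app:mom}

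\subsection{A decomposition within one epoch}

\begin{lemma}\label{lem:trunc}
Let $S_n$ have i.i.d.\ centered increments $X_i$ with variance at most $\sigma^2$ and $\|X_1\|_{2p}\le m$. For each $a\ge1$ there are nonnegative functions $G$ and $V$ of $(X_i)$ such that $G$ satisfies the conclusions of Lemma~\ref{lem:epoch}, and
\[
\max_{a\le n<ea}\frac{|S_n|}{\sqrt n}\le\sigma\sqrt{2G}+V,\qquad\|V\|_{2p}\le14p\,m\,a^{-1/(2q)} .
\]
\end{lemma}

\begin{proof}
We may assume $\sigma,m>0$. Put $s=2p$ and $y=m(ea)^{1/s}$. Let $S_n'$ be the walk whose increments are the centered versions of $X_i\one(|X_i|\le y)$. These are bounded by $2y$ and have variance at most $\sigma^2$. By Bernstein's inequality they are sub-$\psi$ with $\psi(\lambda)=\sigma^2\lambda^2/(2(1-2y|\lambda|/3))$ for $|\lambda|<3/(2y)$. This $\psi$ satisfies $|z|=\sigma\sqrt{2\psi^*(z)}+\frac23y\psi^*(z)$ \cite[Sections 2.4 and 2.8]{BLM}. Let $G$ be the variable of Lemma~\ref{lem:epoch} for $S'$, and let $W=\sum_{i<ea}|X_i|\one(|X_i|>y)$. For $n<ea$,
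\[
|S_n-S_n'|\le W+ea\,m^sy^{1-s}=W+y .
\]
So the pathwise bound holds with $V=(\frac23yG+W+y)/\sqrt a$.

Let $\nu$ be the number of nonzero terms in $W$. It is binomial with mean at most $1$, so $\E e^\nu\le e^{e-1}$. We have $W^s\le\nu^{s-1}\sum_{i<ea}|X_i|^s\one(|X_i|>y)$, and independence gives $\E W^s\le y^s\,\E(1+\nu)^{s-1}$. Thus $\|W\|_s\le y(1+\|\nu\|_s)$. Now use $x^s\le(s/(te))^se^{tx}$ with $t=1$ and $t=1/2$, together with $\E e^{G/2}\le8e$ and $s\ge2$. This gives $\|\nu\|_s\le0.87s$ and $\|G\|_s\le3.44s$. Therefore $\|V\|_s\le4.2\,sy/\sqrt a\le7s\,m\,a^{1/s-1/2}$, as claimed.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:mom} and Corollary~\ref{cor:mom}}

Apply Lemma~\ref{lem:trunc} to arm $k$ with $a=b_j$. On $\{\xi=c\}$ we have $\sqrt N|\Delta|\le\sigma_k\sqrt{2G}+V$. Moreover $\E[f_cG]\le g(d_c)$ and $\E[f_cV^2]\le\|f_c\|_q\|V\|_{2p}^2$. Minkowski's inequality gives \eqref{eq:momcell}.

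For fixed $k$, put $u_j=\P(\xi=(k,j)\mid\Y)$, so that $\sum_ju_j=\pi_kf_k$. By H\"older's inequality,
\begin{equation}\label{eq:geom}
\sum_jb_j^{-1/q}\|u_j\|_q\le\Big(\sum_jb_j^{1-p}\Big)^{1/p}\Big(\E\sum_ju_j^q\Big)^{1/q}\le q^{1/p}b^{-1/q}\pi_k\|f_k\|_q,
\end{equation}
since $1/(1-e^{1-p})\le q$. Now take the $L^2(\pi)$ norm of \eqref{eq:momcell} over $c$. Jensen's inequality bounds the first term and \eqref{eq:geom} bounds the second, which proves \eqref{eq:mom}.

For the corollary, divide \eqref{eq:momcell} by $\sqrt{\log\log b_j}$ before taking the norm. By \eqref{eq:splitb} and \eqref{eq:geom},
\[
\Big(\E\Big[\frac{N\Delta^2}{\log\log N}\Big]\Big)^{1/2}\le\Big(2\sum_k\pi_k\sigma_k^2\,\Gamma_b(d_k)\Big)^{1/2}+C_p\sqrt{R\,b^{-1/q}/\beta}.
\]
Concavity of $\Gamma_b$ gives \eqref{eq:cor2}. Also, $d_k\le p\log\|f_k\|_q$ by Jensen's inequality. Since $\beta\ge\log\log3$, it follows that $\Gamma_b(d_k)\le C(1+d_k)\le Cp\|f_k\|_q$. The sum above is then at most $CpR$, and \eqref{eq:R} gives \eqref{eq:cor1}.\qed

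\subsection{Proof of Proposition~\ref{prop:LlogL}}

Fix an arm and write $X$ for a centered observation. In epoch $j$, split $X$ into the centered versions of $X\one(X^2\le b_j)$ and $X\one(X^2>b_j)$. Apply Lemma~\ref{lem:trunc} with $p=2$ to the first part, and Doob's $L^2$ inequality to the second. On $\{\xi=c\}$ this gives $\sqrt N|\Delta|\le\sigma\sqrt{2G_c}+V_c+V_c'$, where
\[
\E V_c^4\le Cb_j^{-1}\E[X^4;X^2\le b_j],\qquad\E(V_c')^2\le4e\,\E[X^2;X^2>b_j].
\]
The sums of these bounds over $j$ are at most $C\,\E[X^2\min(1,X^2/b)]$ and $C\,\E[X^2(1+\log X^2);X^2>b]$, respectively. Both are finite and tend to $0$ as $b\to\infty$. The first claim follows with
\[
A_b=\Big(\sum_c\E V_c^4\Big)^{1/4}+\Big(\sum_c\E(V_c')^2\Big)^{1/2}.
\]

For the converse, pull only an arm that violates the condition, and let
\[
N=\min\big(n_0,\inf\{n\ge b:|X_n|>2\sigma n\}\big).
\]
For $b\le n<n_0$, Chebyshev's inequality gives $\P(N=n)\le1/(4n^2)$, and hence $\P(N\ge n)\ge1/2$. Thus $\P(J=j)\le e^{-j}$ for all but one $j$, so $H(J)\le C$. Using $S_n^2\ge X_n^2/2-S_{n-1}^2$ and independence,
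\[
\E[N\Delta^2]\ge\sum_{b\le n<n_0}\Big(\frac{\E[X^2;|X|>2\sigma n]}{4n}-\frac{\sigma^2}{4n^2}\Big).
\]
This diverges as $n_0\to\infty$, because $\E[X^2\log(1+|X|)]=\infty$.\qed

\subsection{Proof of Proposition~\ref{prop:class}}

The upper bound follows from \eqref{eq:L}, \eqref{eq:R} and \eqref{eq:mom}. For the lower bound, a Rademacher arm at a fixed sample size has risk $1$. For large $L$, Theorem~\ref{thm:minimax} with rescaled Gaussian arms gives risk at least a $p$-dependent multiple of $L$. Finally, let each arm equal $\pm(Kb)^{1/(2p)}$ with probability $1/(2Kb)$ each, and $0$ otherwise. Pull every arm $b$ times and choose the largest absolute sample mean. With probability at least $1/e$, exactly one observation is nonzero, and then $N\Delta^2=K^{1/p}b^{-1/q}$.\qed

\section{Proof of Theorem~\ref{thm:law}}\label{app:law}

Let $r=1+\lceil\log(2+H)\rceil$. Before sampling, draw $U$ from the law of $J\bmod r$ under $\Pi$. For each cell $c$ of positive mass, independently draw $n_c$ from the conditional law of $N$ given $\xi=c$ under $\Pi$. List the cells of positive mass with $j\equiv U\pmod r$, ordered by $j$ and then by $k$. Let $\pi_c'$ be their conditional probabilities given this residue class, and put
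\[
t_c=\sum_{c'\ge c}\pi_{c'}',\qquad x_c=\log(t_c/\pi_c').
\]
Define $z_c\ge0$ by $\P(|Z|\ge z_c)=e^{-x_c}$, where $Z\sim\mathcal N(0,1)$.

Visit the listed cells in order. At $c=(k,j)$, pull arm $k$ until it has $n_c$ observations, and let $Z_c$ be the standardized sum of the new ones. If $|Z_c|\ge z_c$, stop and choose $k$. Given the preliminary draws, the $Z_c$ are independent standard normals. So cell $c$ is reached with probability $t_c$ and selected with probability $\pi_c'$. Hence the design stops almost surely and $(\kappa,N)\sim\Pi$.

At least $(1-e^{1-r})n_c$ of the observations at cell $c$ are new. Given that the design stops there, $Z_c$ is symmetric and independent of the older observations, so the cross term in $S_{k,n_c}^2$ has mean zero. Therefore
\[
\E[ND]\ge(1-e^{1-r})\,\E[z_\xi^2/2].
\]
Let $\phi$ be the standard normal density. The tail bounds $2\phi(z)/(1+z)\le\P(|Z|\ge z)\le e^{-z^2/2}$ give
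\[
x_c-\log(1+\sqrt{2x_c})-1\le z_c^2/2\le x_c .
\]
In each residue class, $0\le\sum_c\pi_c'\log(1/t_c)\le\int_0^1\log(1/t)\,dt=1$. Since $H-\log r\le H(\xi\mid U)\le H$, it follows that $H-\log r-1\le\E x_\xi\le H$. By Jensen's inequality and $e^{1-r}H\le1$,
\[
\E[ND]\ge H-\log r-\log(1+\sqrt{2H})-3 ,
\]
which proves the theorem.\qed

\section{Proofs of Theorem~\ref{thm:minimax} and Corollary~\ref{cor:minimax}}\label{app:minimax}

Fix $\theta_0\in\Theta$, and rescale the observations so that $B''(\theta_0)=1$; neither loss changes. In this appendix, constants depend only on the family and $\theta_0$. By enlarging $C$, we may assume that $L$ is large.

\subsection{The parameter set and the design}

Set
\[
r=\lceil L^3\rceil,\quad w=L^{-2},\quad m_1=\max(b,\lceil L^6\rceil),\quad m_j=m_1r^{2(j-1)},\quad N_j=m_1+\dots+m_j .
\]
Let $M\ge1$ be the largest index with $N_M\le\bar n$, and let $T=KM$. From $br^{2(M-1)}\le\bar n<2m_1r^{2M}$ we get $M\le\log(e\bar n/b)\le CM\log L$. Hence $L-O(\log\log L)\le\log T\le L$. Define $h$ and $a>0$ by
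\[
h=2w\phi(a)=L/T .
\]
Then $a^2/2=L-O(\log L)$ and $a^2\le2L$. Put $\delta_j=a/\sqrt{m_j}$, so that $\delta_{j+1}=\delta_j/r$ and $\delta_1=O(L^{-5/2})$. For $v\in\{-1,1\}^{K\times M}$, give arm $k$ the parameter
\[
\theta_k(v)=\theta_0+\sum_{j\le M}v_{kj}\delta_j .
\]
All parameters used below lie within $5\delta_1$ of $\theta_0$. On that interval, $B''=1+O(\delta_1)$ and third absolute moments are bounded.

Call the points $\theta_0+\sum_{i<j}\pm\delta_i$ the \emph{centers of level $j$}. In round $j$, pull every arm $m_j$ more times, and let $\bar Y_{kj}$ be the average of the new block from arm $k$. Say that block $(k,j)$ \emph{raises an alarm} if
\begin{equation}\label{eq:window}
|\bar Y_{kj}-B'(\gamma)|\le w/\sqrt{m_j}
\end{equation}
for some center $\gamma$ of level $j$. Stop after the first round with an alarm, and choose the arm of smallest index that raised one. If there is no alarm, stop after round $M$ and choose arm $1$. This design does not depend on $v$, and $b\le N\le\bar n$. We regard all $T$ blocks as present in the table $\Y$, whether or not they are observed.

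\subsection{The probability of an alarm}

Fix $v$ and $(k,j)$. Write $\theta=\theta_k(v)$ and $\gamma=\theta_0+\sum_{i<j}v_{ki}\delta_i$, so that $|\theta-\gamma|=\delta_j(1+O(1/r))$. Let $P_\theta$ denote the law of the block under parameter $\theta$, and let $A$ be the event \eqref{eq:window} for this $\gamma$. On $A$,
\begin{align}
\log\frac{dP_\theta}{dP_\gamma}
&=m_j(\theta-\gamma)\big(\bar Y_{kj}-B'(\gamma)\big)-m_j\big[B(\theta)-B(\gamma)-B'(\gamma)(\theta-\gamma)\big]\notag\\
&=O(aw)-\frac{a^2}2\big(1+O(1/r+\delta_1)\big)=-\frac{a^2}2+O(1/L).\label{eq:LR}
\end{align}
By the Berry--Esseen theorem and $m_1^{-1/2}\le w/L$,
\begin{equation}\label{eq:BE}
P_\gamma(A)=2w\phi(0)\big(1+O(\delta_1+w^2)\big)+O(m_1^{-1/2})=2w\phi(0)\big(1+O(1/L)\big).
\end{equation}
Hence $P_\theta(A)=h(1+O(1/L))$.

Any other center of level $j$ is at distance at least $r\delta_j$ from $\gamma$. An alarm caused by such a center requires $|\bar Y_{kj}-B'(\theta)|\ge2\delta_j$. By Chernoff's bound with tilts $\pm2\delta_j$, this has probability at most $2e^{-a^2}\le e^{-L}\le h/L$. So, under every $v$, the blocks raise alarms independently, each with probability at most $h':=h(1+C/L)<1$.

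\subsection{Flipping one digit}

Number the blocks by $t=(j-1)K+k$. Let $E_t$ be the event that no earlier block raises an alarm, and let $F_t$ be the event that block $t$ raises the first alarm. On $F_t$ we have $\kappa=k$ and $N=N_j\ge m_j$.

Let $v^+$ and $v^-$ differ only in coordinate $(k,j)$. They share the same $\gamma$ and $A$, and they give arm $k$ the parameters $\theta^\pm=\bar\theta\pm\delta_j$ for some $\bar\theta$. Taking $\theta'=\bar\theta$ in the definition of $\ell$ shows that, for every $z$,
\begin{equation}\label{eq:two}
\ell(z,\theta^+)+\ell(z,\theta^-)\ge B(\theta^+)+B(\theta^-)-2B(\bar\theta)=\delta_j^2\big(1+O(\delta_1)\big).
\end{equation}
The same final bound holds for the quadratic loss, because $B'(\theta^+)-B'(\theta^-)=2\delta_j(1+O(\delta_1))$.

We now bound the overlap of the two laws of the data. Write $\wedge$ for the minimum of two measures. For block $t$, \eqref{eq:LR} and \eqref{eq:BE} give
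\[
(P_{\theta^+}\wedge P_{\theta^-})(A)\ge h(1-C/L).
\]
Let $Q^\pm$ be the joint law, under $v^\pm$, of the estimator's randomization and all the other blocks of rounds $1,\dots,j$. These two laws differ only in the first $N_{j-1}\le2m_j/r^2$ observations of arm $k$. Their KL divergence is thus $O(a^2/r^2)$. By Pinsker's inequality, their total variation distance is $O(L^{-5/2})$, so
\[
(Q^+\wedge Q^-)(E_t)\ge(1-h')^{t-1}-CL^{-5/2}.
\]
The product $(Q^+\wedge Q^-)\otimes(P_{\theta^+}\wedge P_{\theta^-})$ lies below both joint laws. Also $E_t\cap A\subseteq F_t$, and on this event the estimator is a function of the variables just listed. Integrating \eqref{eq:two} and using $m_j\delta_j^2=a^2$, we obtain
\[
\frac12\sum_\pm\E_{v^\pm}\big[N\ell(\widetilde\mu,\theta_\kappa);F_t\big]\ge\frac{a^2}2\Big(1-\frac CL\Big)h\big[(1-h')^{t-1}-CL^{-5/2}\big].
\]
Average over all such pairs, and then sum over $t\le T$. Since $hT=L$,
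\[
h\sum_{t\le T}(1-h')^{t-1}\ge\frac h{h'}(1-e^{-L})\qquad\text{and}\qquad hTL^{-5/2}=L^{-3/2}.
\]
So the risk, averaged over uniform $v$, is at least $\frac{a^2}2(1-O(1/L))=L-O(\log L)$.

For the Gaussian location family, take $m_1=b$. Here $B''\equiv1$ and block averages are exactly normal. The terms $O(\delta_1)$ and $O(m_1^{-1/2})$ are therefore absent, and the rest of the argument is unchanged.\qed

\subsection{Proof of Corollary~\ref{cor:minimax}}

The upper bound is \eqref{eq:expll} with $I(\kappa;\D)\le\log K$. For the lower bound, apply Theorem~\ref{thm:minimax} with $\bar n=b^2$. Its condition holds for large $b$ when $\log K\le b^{1/4}$. It remains to note that $L\ge\log K+\beta\to\infty$ and $\log\log N\le\beta+\log2$.\qed

\section{Proofs of the effective sample size bounds}\label{app:eff}

\subsection{Proof of Proposition~\ref{prop:unnorm}}

With $G_c$ as in Appendix~\ref{app:exp} and any $\lambda>0$, we have $D\le\lambda/N+\sum_{c}(G_c-\lambda)_+/b_j$. Lemma~\ref{lem:epoch} gives $\E(G_c-\lambda)_+\le2e(2+\lambda)e^{-\lambda}$. Therefore
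\[
\E D\le\frac\lambda\neff+\frac{9K}b(2+\lambda)e^{-\lambda}.
\]
Take $\lambda=x+\log(1+x)+4$. Since $2+\lambda\le6(1+x)$ and $54e^{-4}<1$, the last term is at most $1/\neff$.

For the converse we may assume that $x$ is large. For an integer $n'>\nu$, define $t$ by $t/b+(1-t)/n'=1/\nu$. Take $n'$ so large that $(1-1/x)b/\nu\le t\le b/\nu$ and, if $b\ge3$, also $\log\log n'/n'\le\beta/\nu$. Define $h$ by $1-(1-h)^K=t$. Since $t\le1/2$, we have $t\le Kh\le2t$, and so $\log(1/h)=x+O(1)$. By continuity there is $a\ge1$ with $\P(|Z+a|\le a^{-2})=h$, where $Z\sim\mathcal N(0,1)$. It satisfies $a^2/2=x-O(\log x)$.

Let the means range over $\{\pm a/\sqrt b\}^K$. Pull each arm $b$ times, and let $Z_k$ be $\sqrt b$ times its average. If some $|Z_k|\le a^{-2}$, stop and choose the first such arm. Otherwise, pull arm $1$ until it has $n'$ observations and choose it. Early stopping has probability $t$ under each mean vector. So $\neff=\nu$, and $\E[\log\log N/N]\le2\beta/\nu$ if $b\ge3$. Under the uniform prior, the posterior variance of $\mu_\kappa$ after early stopping is
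\[
\frac{a^2}b\big(1-\tanh^2(aZ_\kappa)\big)\ge\frac{a^2-1}b .
\]
The Bayes risk is thus at least $t(a^2-1)/(2b)\ge(x-O(\log x))/\nu$.\qed

\subsection{Proof of Proposition~\ref{prop:bias}}

Rescale so that $\sigma=1$, and put $s_K=\sum_{k\le K}1/k$. For $\lambda>0$, let $U_k=\sup_n(S_{k,n}-\lambda)_+/n$. Ville's inequality for $\exp(2xS_{k,n}-2x^2n)$ gives $\P(U_k>x)\le e^{-2\lambda x}$. The $U_k$ are independent, so $\E\max_kU_k\le s_K/(2\lambda)$. Since $\Delta_+\le\lambda/N+\max_kU_k$, optimizing over $\lambda$ gives $\E\Delta_+\le\sqrt{2s_K/\neff}$. The same bound holds for $\E\Delta_-$, which proves the inequality.

Now suppose that $\E\Delta\le A/\sqrt\neff$ for all designs on $\mathcal N(0,1)$ arms. Pull each arm $n_0$ times. Then choose and rewind to the maximizer of $(S_{k,n}-\lambda)/n$ over $k\le K$ and $n\le n_0$. This gives
\[
\E\max_{k\le K,\,n\le n_0}\frac{S_{k,n}-\lambda}n\le\frac A{\sqrt\neff}-\frac\lambda\neff\le\frac{A^2}{4\lambda}.
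\]
Let $n_0\to\infty$ and multiply by $\lambda$. By Brownian scaling, for independent Brownian motions $W_k$,
\[
\E\max_{k\le K}\ \sup_{t\in\lambda^{-2}\{1,2,\dots\}}\frac{W_k(t)-1}t\le\frac{A^2}4 .
\]
As $\lambda\to\infty$ along powers of $2$, each inner supremum increases to $\sup_{t>0}(W_k(t)-1)/t$. This limit is exponential with rate $2$, by the classical identity $\P(\exists t:W(t)>1+xt)=e^{-2x}$. Monotone convergence gives $s_K/2\le A^2/4$, that is, $A\ge\sqrt{2s_K}$.\qed

\end{document}
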